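\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{A short proof that testing ex post efficiency\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random assignment of objects to agents is ex post efficient if some lottery over Pareto optimal deterministic assignments implements it. Aziz, Mackenzie, Xia and Ye proved that deciding this property is NP-complete. We give a short proof of their theorem by a reduction from graph 3-coloring. The reduction has three agents and three objects per vertex, and none for the edges. It also shows that it is NP-hard to distinguish an ex post efficient assignment from one that is consistent with no Pareto optimal assignment at all.
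\end{abstract}

\begin{keyword}
Random assignment \sep ex post efficiency \sep graph coloring

\emph{JEL}: C63 and C78
\end{keyword}

\end{frontmatter}

When indivisible objects are shared out by lottery, it is natural to ask that the draw never leave a group of agents who could all gain by trading. A \emph{random assignment} records only the probability with which each agent receives each object~\cite{BM01}. Some lottery over deterministic assignments always has these probabilities~\cite{Bir46}, and there may be many. The random assignment is \emph{ex post efficient} if one of these lotteries uses only Pareto optimal assignments.

Aziz, Mackenzie, Xia and Ye~\cite{AMXY14} proved that recognizing ex post efficient assignments is NP-complete under strict preferences. Theirs is the only earlier proof that we know of. It reduces from 3-SAT, makes a copy of every variable for every clause, and forces the copies to agree. A further family of agents switches the clauses on in one assignment and off in the complementary one. Trading cycles are then excluded from both assignments by a case analysis.

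Hardness is also known for other requirements on the lottery. Aziz, Bir\'o, Cs\'aji and Pourmiri~\cite{ABCP26} treat ex post stability by a reduction from exact cover. Li, He and Li~\cite{LHL26} ask that each agent envy each other agent with probability at most $1/2$. They reduce from 3-coloring in such a way that every assignment in an admissible lottery yields a proper coloring. Our reduction has the same outline, although the property being tested is different.

\paragraph{Contributions}
We prove the theorem of~\cite{AMXY14} by a reduction in which an assignment that can occur in the lottery is Pareto optimal exactly when it encodes a proper 3-coloring. Each edge constraint is a possible swap between the agents of its two endpoints, so no copies are needed. A cyclic shift of a proper coloring is proper, so no switch is needed. Adding up the colors of the objects replaces the case analysis. Table~\ref{tab:summary} compares the two proofs. The instances of~\cite{AMXY14} use only the probabilities $0$ and $1/2$, and a two-color version of our argument recovers this feature too (Theorem~\ref{thm:half}).

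From~\cite{AMXY14} we keep the use of Carath\'eodory's theorem for membership in NP. We also keep their devices of encoding a choice by a uniform block padded with dummy agents, and of forbidding a pair of choices by a swap. The sum of colors is the classical price argument for the first welfare theorem, with a smaller color acting as a higher price.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lcc}
\toprule
 & Aziz et al.~\cite[Theorem 2]{AMXY14} & Theorem~\ref{thm:main}\\
\midrule
Source problem & 3-SAT ($k$ variables, $t$ clauses) & 3-coloring of $(V,E)$\\
Number of agents & $2(k+1)(t+1)$ & $3|V|$\\
Kinds of agent & 8 & 2\\
Claims in the proof & 4 & 1\\
\bottomrule
\end{tabular}
\caption{The two reductions.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

\paragraph{Assignment setting}
An \emph{assignment problem} $(N,O,\succ)$ consists of a set $N$ of $n$ agents, a set $O$ of $n$ objects, and a strict linear order $\succ_i$ on $O$ for each agent $i$. We write an order as a list, best object first.

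A \emph{random assignment} is a nonnegative matrix $p=[p(i)(o)]_{i\in N,\,o\in O}$ whose rows and columns sum to one. As an input, it has rational entries. A \emph{deterministic assignment} is a bijection $M\colon N\to O$, identified with its permutation matrix. It is \emph{consistent} with $p$ if $p(i)(M(i))>0$ for all $i$.

A deterministic assignment $M'\neq M$ \emph{dominates} $M$ if no agent is worse off in $M'$ than in $M$. Since preferences are strict, every agent whose object changes is then better off. We call $M$ \emph{Pareto optimal} if nothing dominates it, and we call $p$ \emph{ex post efficient} if it lies in the convex hull of the Pareto optimal deterministic assignments. Any assignment with positive weight in a convex combination equal to $p$ is consistent with $p$.

\paragraph{Standard facts}
The hardness proof uses only the following result. A coloring of the vertices of a graph is \emph{proper} if adjacent vertices have different colors.

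\begin{fact}[\cite{GJS76}]\label{fact:col}
It is NP-complete to decide whether a simple graph has a proper coloring with three colors.
\end{fact}

For membership in NP we need the usual test for Pareto optimality (see, e.g.,~\cite{ACMM04}). The \emph{envy graph} of $M$ has vertex set $N$ and an arc $i\to j$ whenever $M(j)\succ_i M(i)$.

\begin{fact}\label{fact:envy}
A deterministic assignment is Pareto optimal exactly when its envy graph is acyclic.
\end{fact}

Indeed, trading along a cycle gives a dominating assignment. Conversely, if $M'$ dominates $M$, then each agent whose object changes has an arc to another such agent, so there is a cycle.

\section{Ex post efficiency}

\begin{theorem}[Aziz, Mackenzie, Xia and Ye~\cite{AMXY14}]\label{thm:main}
Given an assignment problem and a random assignment $p$, it is NP-complete to decide whether $p$ is ex post efficient.
\end{theorem}

\begin{proof}
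\emph{Membership in NP.} By Carath\'eodory's theorem, an ex post efficient $p$ is a convex combination of affinely independent Pareto optimal assignments, of which there are at most $n^2+1$. These assignments are the certificate. The verifier tests each of them by Fact~\ref{fact:envy}, finds the unique weights by Gaussian elimination, and checks that the weights are nonnegative.

\medskip
\emph{NP-hardness.} Let $G=(V,E)$ be a simple graph. For each vertex $v$ we create three objects $v_1,v_2,v_3$ and three agents: a \emph{vertex agent} $a_v$ and two \emph{dummies} $d_v,d'_v$. The random assignment $p$ gives each agent of $v$ each object of $v$ with probability $1/3$. Its other entries are zero.

We say that object $v_c$ has \emph{color} $c$, and we write $\Gamma_c(v)=\{u_c : uv\in E\}$ for the objects of color $c$ at the neighbors of $v$. The preferences are
\begin{align*}
a_v:&\quad \Gamma_1(v),\ v_1,\ \Gamma_2(v),\ v_2,\ \Gamma_3(v),\ v_3,\ \text{others}\\
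d_v,\,d'_v:&\quad v_1,\ v_2,\ v_3,\ \text{others}
\end{align*}
where each set, and the remaining objects, are listed in any order. The construction takes polynomial time.

An assignment $M$ is consistent with $p$ exactly when, for every $v$, it gives the objects of $v$ to the agents of $v$. Such an $M$ defines a coloring $f_M$ of $G$, in which $f_M(v)$ is the color of the object held by $a_v$.

\begin{claim}\label{claim:main}
An assignment $M$ consistent with $p$ is Pareto optimal if and only if $f_M$ is proper.
\end{claim}

\begin{proof}
If adjacent vertices $u$ and $v$ both have color $c$, then $a_u$ holds $u_c$ and $a_v$ holds $v_c$, and both gain by swapping.

Now let $f_M$ be proper, and let $M'$ be any deterministic assignment in which nobody is worse off than in $M$. We show that $M'=M$. An agent of $v$ ranks above $v_c$ only objects of color at most $c$, so nobody receives a larger color in $M'$ than in $M$. The sum of the colors received is the same in every assignment. Hence \emph{every agent keeps her color}.

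No dummy prefers another object of her color to her own, so \emph{every dummy keeps her object}.

Finally, an agent $a_v$ who holds $v_c$ can move only to an object $u_c$ with $uv\in E$. As $f_M(u)\neq c$, that object is held in $M$ by a dummy, who keeps it. So $a_v$ keeps $v_c$, and $M'=M$.
\end{proof}

If $p$ is ex post efficient, then some Pareto optimal assignment is consistent with $p$, and $G$ is 3-colorable by Claim~\ref{claim:main}.

Conversely, let $f\colon V\to\{1,2,3\}$ be proper. For $s=0,1,2$, let $M_s$ give $a_v,d_v,d'_v$ the objects of $v$ with colors
\[
f(v)+s,\qquad f(v)+s+1,\qquad f(v)+s+2 \pmod 3,
\]
respectively. Each agent of $v$ receives each object of $v$ for exactly one $s$, so $p=\frac13(M_0+M_1+M_2)$. The coloring of $M_s$ is the cyclic shift $f+s$, which is proper. By Claim~\ref{claim:main}, each $M_s$ is Pareto optimal, so $p$ is ex post efficient. Fact~\ref{fact:col} completes the proof.
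\end{proof}

\begin{example}[A single edge]
If $G$ is the edge $uv$, the vertex agents have the lists
\begin{align*}
a_u:&\quad v_1,u_1,v_2,u_2,v_3,u_3\\
a_v:&\quad u_1,v_1,u_2,v_2,u_3,v_3.
\end{align*}
The coloring $f(u)=1$, $f(v)=2$ gives these three Pareto optimal assignments:
\[
\begin{array}{c|ccc|ccc}
 & a_u & d_u & d'_u & a_v & d_v & d'_v\\ \hline
M_0 & u_1 & u_2 & u_3 & v_2 & v_3 & v_1\\
M_1 & u_2 & u_3 & u_1 & v_3 & v_1 & v_2\\
M_2 & u_3 & u_1 & u_2 & v_1 & v_2 & v_3
\end{array}
\]
\end{example}

One consistent Pareto optimal assignment was enough to color $G$, so the reduction proves more than Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:gap}
It is NP-hard to distinguish random assignments that are the average of three Pareto optimal assignments from those with which no Pareto optimal assignment is consistent.
\end{corollary}

\begin{proof}
The matrix $p$ above is of the first kind if $G$ is 3-colorable. Otherwise it is of the second kind, by Claim~\ref{claim:main}.
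\end{proof}

In particular, it is NP-hard to decide whether some Pareto optimal assignment is consistent with $p$. In~\cite[Theorem 1]{AMXY14} this is derived separately, from a theorem of Saban and Sethuraman~\cite{SS15}.

To obtain hard instances with probabilities $0$ and $1/2$, we use two colors and a directed graph.

\begin{theorem}\label{thm:half}
The problem in Theorem~\ref{thm:main} remains NP-complete when every entry of $p$ is $0$ or $1/2$.
\end{theorem}

\begin{proof}
It is NP-complete to decide whether the vertices of a loopless digraph can be 2-colored with no monochromatic directed cycle~\cite{BFJKM04}. Given such a digraph, repeat the construction without color $3$ and without the dummies $d'_v$. Use probability $1/2$ in place of $1/3$, and let $\Gamma_c(v)=\{u_c : v\to u \text{ is an arc}\}$.

Let $M$ be consistent with $p$. If $f_M$ has a monochromatic directed cycle, then the vertex agents on it all gain by taking the objects of their successors. Conversely, suppose that $M'$ dominates $M$. As in Claim~\ref{claim:main}, every agent keeps her color and every dummy keeps her object. So each $a_v$ whose object changes takes the object of another such agent $a_u$, where $v\to u$ is an arc and $f_M(u)=f_M(v)$. Following these arcs gives a monochromatic directed cycle.

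Thus $M$ is Pareto optimal exactly when $f_M$ has no monochromatic directed cycle. If $p$ is ex post efficient, such a coloring therefore exists. If such a coloring exists, then it and the coloring with the two colors exchanged define two Pareto optimal assignments whose average is $p$.
\end{proof}

\section{Conclusions}

Ex post efficiency is hard to test because a swap between two agents can express an edge constraint, while the symmetry of the colors supplies the required probabilities. Our instances have many zero entries and an unbounded number of distinct preference lists. They therefore do not address two special cases raised in~\cite{AMXY14}: the uniform assignment, and a constant number of agent types.

\begin{thebibliography}{9}

\bibitem{ACMM04}
D.~J. Abraham, K.~Cechl\'arov\'a, D.~F. Manlove and K.~Mehlhorn.
Pareto optimality in house allocation problems.
In \emph{Proceedings of ISAAC 2004}, LNCS 3341, pages 3--15. Springer, 2004.

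\bibitem{ABCP26}
H.~Aziz, P.~Bir\'o, G.~Cs\'aji and A.~Pourmiri.
Ex-post stability under two-sided matching: complexity and characterization.
\emph{Algorithmica}, 88:45, 2026.

\bibitem{AMXY14}
H.~Aziz, S.~Mackenzie, L.~Xia and C.~Ye.
Structure and complexity of ex post efficient random assignments.
arXiv:1409.6076, 2014.

\bibitem{Bir46}
G.~Birkhoff.
Tres observaciones sobre el \'algebra lineal.
\emph{Universidad Nacional de Tucum\'an, Revista, Serie A}, 5:147--151, 1946.

\bibitem{BM01}
A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory}, 100(2):295--328, 2001.

\bibitem{BFJKM04}
D.~Bokal, G.~Fijav\v{z}, M.~Juvan, P.~M. Kayll and B.~Mohar.
The circular chromatic number of a digraph.
\emph{Journal of Graph Theory}, 46(3):227--240, 2004.

\bibitem{GJS76}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
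\emph{Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{LHL26}
K.~Li, Y.~He and Q.~Li.
Envy-free decompositions of random assignments: settling four agents, and what lies beyond.
arXiv:2609.35192, 2026.

\bibitem{SS15}
D.~Saban and J.~Sethuraman.
The complexity of computing the random priority allocation matrix.
\emph{Mathematics of Operations Research}, 40(4):1005--1014, 2015.

\end{thebibliography}

\end{document}
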